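\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\title{A Short Proof of the Wei-Type Duality Theorem\\ for Galois Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract---}In 2020, Xu, Kan and Han proved that four statements about a pair of Galois connections are equivalent, and deduced Wei-type duality theorems for many classes of codes and matroid-like structures. We give a short, self-contained proof of the whole equivalence. To each possible weight we attach two intervals of integers. Under the profile identity these intervals are complementary modulo $w$, and this is the Wei-type duality. The converse implications hold because the error in the profile identity is monotone and is forced to vanish at both ends. The proof needs no strict monotonicity of weights, no count of indices in a residue class and no auxiliary Galois connection.

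\section{Introduction}

For $a,b\in\Z$, we write $[a,b]=\{i\in\Z\mid a\leqslant i\leqslant b\}$ and $(a,b]=[a+1,b]$. Such a set, empty or not, is called an interval. If $a\leqslant b$, then $(a,b]$ has $b-a$ elements.

Consider a linear code $C$ of length $m$ and dimension $k$. Its $r$-th generalized Hamming weight $\mathbf{d}_r(C)$ is the least number of coordinates that support an $r$-dimensional subcode. Wei's duality theorem \cite[Theorem 3]{Wei} says that $[1,m]$ is the disjoint union of
\begin{equation}\label{wei}
\{\mathbf{d}_r(C)\mid r\in[1,k]\}\quad\text{and}\quad\{m+1-\mathbf{d}_r(C^{\bot})\mid r\in[1,m-k]\}.
\end{equation}
Forney \cite{Forney} worked with the profile $\mathbf{K}_l(C)$, the largest dimension of a subcode supported within $l$ coordinates, and derived Wei's theorem from the identity
\begin{equation}\label{forney}
\mathbf{K}_l(C^{\bot})=\mathbf{K}_{m-l}(C)+l-k,\qquad l\in[0,m].
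\end{equation}

Analogues of Wei's theorem are known for poset codes \cite{MF} and for demi-matroids \cite{BJMS}. For Delsarte rank metric codes \cite{Rav,MM} and demi-polymatroids \cite{BMS,GJ}, the profile may grow by as much as some $w\geqslant1$ in one step, and there is one partition for each residue class modulo $w$.

Xu, Kan and Han \cite{XKH} noticed that weights and profiles form a Galois connection: $\mathbf{d}_r(C)\leqslant l$ exactly when $r\leqslant\mathbf{K}_l(C)$. Their central result \cite[Theorem 2.2]{XKH} concerns two abstract Galois connections and an arbitrary $w$. It states that the profile identity, a non-congruence condition, a partition property and a covering property are all equivalent. The duality theorems in the rest of their paper are derived from it. The framework has recently been developed further in \cite{ZXCKH}.

The proof in \cite{XKH}, like the earlier proof for polymatroids in \cite{GJ}, fixes a residue class. It shows that the two sets of weights in that class are disjoint, that no weight is repeated, and that the number of indices is $m$. To return from the partition to the profile identity, it constructs a third Galois connection and identifies it with the given one.

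In this paper we fix the weight $l$ and let the residue class vary. The indices that produce $l$ form two intervals, one for each Galois connection, and all four statements can be read off from these intervals. Section 2.1 describes the intervals, Section 2.2 proves the theorem in full, and Section 2.3 compares the argument with earlier ones. No outside result is used in the proof.

\section{Main Result}

We fix integers $k,m\geqslant0$ and $w\geqslant1$. A bar denotes the image of an integer, or of a set of integers, in $\Z/w\Z$.

\subsection{Fibres of a Galois connection}

\begin{definition}
A \emph{Galois connection between $[0,k]$ and $[0,m]$} is a pair $(\varphi,\psi)$ of nondecreasing maps $\varphi:[0,k]\to[0,m]$ and $\psi:[0,m]\to[0,k]$ satisfying
$$\varphi(a)\leqslant l\Longleftrightarrow a\leqslant\psi(l)\qquad\text{for all }a\in[0,k],\ l\in[0,m].$$
\end{definition}

\begin{lemma}\label{fibres}
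Such a pair satisfies $\psi(m)=k$, $\varphi^{-1}(0)=[0,\psi(0)]$, and $\varphi^{-1}(l)=(\psi(l-1),\psi(l)]$ for $l\in[1,m]$.
\end{lemma}

\begin{proof}
By definition, $\{a\in[0,k]\mid\varphi(a)\leqslant l\}=[0,\psi(l)]$. The cases $l=m$ and $l=0$ are the first two claims. For the third, remove the set for $l-1$ from the set for $l$.
\end{proof}

\subsection{The duality theorem}

The following is \cite[Theorem 2.2]{XKH}, with the four statements in their original order. For $w=1$ and the weights and profiles of $C$ and $C^{\bot}$, statement (1) is \eqref{forney} and statement (3) is the partition \eqref{wei}.

\begin{theorem}[Xu, Kan and Han]\label{main}
Suppose that $(\varphi,\psi)$ is a Galois connection between $[0,k]$ and $[0,m]$, and that $(\tau,\eta)$ is one between $[0,wm-k]$ and $[0,m]$. Assume that $\psi(0)=0$ and that $\psi(l)-\psi(l-1)\leqslant w$ for $l\in[1,m]$. For $\gamma\in\Z$, put
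\begin{align*}
\A_\gamma&=\{\varphi(u)\mid u\in[1,k],\ u\equiv\gamma+k\pmod w\},\\
\B_\gamma&=\{m+1-\tau(v)\mid v\in[1,wm-k],\ v\equiv\gamma\pmod w\}.
\end{align*}
Then each of the statements below implies the other three.
\begin{itemize}
\item[\bf(1)] $\eta(l)=\psi(m-l)+wl-k$ for every $l\in[0,m]$.
\item[\bf(2)] $\eta(0)=0$; $\eta(l)-\eta(l-1)\leqslant w$ for every $l\in[1,m]$; and $u\not\equiv v+k\pmod w$ whenever $u\in[1,k]$ and $v\in[1,wm-k]$ satisfy $\varphi(u)+\tau(v)=m+1$.
\item[\bf(3)] $[1,m]$ is the disjoint union of $\A_\gamma$ and $\B_\gamma$ for every $\gamma\in\Z$.
\item[\bf(4)] $[1,m]$ is the union of $\A_\gamma$ and $\B_\gamma$ for every $\gamma\in\Z$.
\end{itemize}
\end{theorem}

\begin{proof}
For $l\in[1,m]$, Lemma \ref{fibres} gives two intervals
\begin{align*}
I_l&=\{u\mid\varphi(u)=l\}=(\psi(l-1),\psi(l)],\\
J_l&=\{v+k\mid m+1-\tau(v)=l\}=(\eta(m-l)+k,\ \eta(m-l+1)+k].
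\end{align*}
The indices $u$ and $v$ occurring here are positive, so
\begin{equation}\label{member}
l\in\A_\gamma\Longleftrightarrow\overline{\gamma+k}\in\overline{I_l},\qquad
l\in\B_\gamma\Longleftrightarrow\overline{\gamma+k}\in\overline{J_l}.
\end{equation}
Since $\varphi(u)+\tau(v)=m+1$ forces $\varphi(u)\in[1,m]$, statement (2) says precisely that
\begin{equation}\label{two}
\eta(0)=0,\quad\text{and}\quad|J_l|\leqslant w,\ \ \overline{I_l}\cap\overline{J_l}=\emptyset\ \text{ for all }l\in[1,m].
\end{equation}
Statement (1) says that the error $e(l)=\psi(l)+w(m-l)-k-\eta(m-l)$ is zero for all $l\in[0,m]$. Lemma \ref{fibres} gives $\psi(m)=k$ and $\eta(m)=wm-k$, and hence
\begin{equation}\label{error}
e(0)=0,\qquad e(m)=-\eta(0),\qquad e(l)-e(l-1)=|I_l|+|J_l|-w.
\end{equation}

\medskip\noindent
$(1)\Longrightarrow(2),(3)$\quad By (1), $\eta(0)=0$ and $J_l$ is the translate of $(\psi(l),\psi(l-1)+w]$ by $w(m-l)$. The two intervals
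$$(\psi(l-1),\psi(l)]\qquad\text{and}\qquad(\psi(l),\psi(l-1)+w]$$
split a block of $w$ consecutive integers. So $|J_l|\leqslant w$, and $\overline{I_l}$ and $\overline{J_l}$ are complementary in $\Z/w\Z$. This proves \eqref{two}. By \eqref{member}, it also shows that each $l\in[1,m]$ lies in exactly one of $\A_\gamma$ and $\B_\gamma$. Both sets are contained in $[1,m]$, because $\psi(0)=\eta(0)=0$ means that $\varphi$ and $\tau$ vanish only at $0$.

\medskip\noindent
$(3)\Longrightarrow(4)$\quad Statement (4) is part of (3).

\medskip\noindent
$(4)\Longrightarrow(1)$\quad By \eqref{member}, $\overline{I_l}\cup\overline{J_l}=\Z/w\Z$, so $|I_l|+|J_l|\geqslant w$ for all $l\in[1,m]$. Then \eqref{error} gives
$$0=e(0)\leqslant e(1)\leqslant\cdots\leqslant e(m)=-\eta(0)\leqslant0,$$
and so $e=0$.

\medskip\noindent
$(2)\Longrightarrow(1)$\quad Each of the intervals $I_l$ and $J_l$ has at most $w$ elements, so reduction modulo $w$ is injective on each. Their images are disjoint by \eqref{two}, so $|I_l|+|J_l|\leqslant w$ for all $l\in[1,m]$. Then \eqref{error} gives
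$$0=e(0)\geqslant e(1)\geqslant\cdots\geqslant e(m)=-\eta(0)=0,$$
and so $e=0$.
\end{proof}

\begin{example}
Take $m=w=3$ and $k=4$. Let $\psi$ have the values $0,1,3,4$ and $\eta$ the values $0,2,3,5$, so that (1) holds. Row $l$ of the following table lists $I_l$ in bold type and $J_l$ in ordinary type, sorted by residue modulo $3$.
$$\begin{array}{c|ccc}
 &\overline{1}&\overline{2}&\overline{0}\\\hline
l=1&\mathbf{1}&8&9\\
l=2&7&\mathbf{2}&\mathbf{3}\\
l=3&\mathbf{4}&5&6
\end{array}$$
The proof shows, row by row, that every cell has exactly one entry. Reading the table by columns gives (3). For instance, the first column gives $\A_0=\{1,3\}$ and $\B_0=\{2\}$.
\end{example}

\begin{remark}
The step $(4)\Longrightarrow(1)$ proves a little more. Let $k\leqslant wm$, drop both assumptions on $\psi$, and suppose only that $[1,m]\subseteq\A_\gamma\cup\B_\gamma$ for all $\gamma$. Then \eqref{member} and \eqref{error} still hold, except that now $e(0)=\psi(0)\geqslant0$. The same chain of inequalities gives $e=0$. Thus (1) holds, and also $\psi(0)=0$ and $|I_l|\leqslant|I_l|+|J_l|=w$. So the covering property by itself implies the assumptions on $\psi$.
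\end{remark}

\subsection{Relation to earlier proofs}

\begin{remark}
Several ingredients above are known. The fibre formula in Lemma \ref{fibres} is in \cite[Lemma 2.1]{XKH} and, for polymatroids, in \cite[Section 3]{GJ}. When $w=1$, the step $(1)\Longrightarrow(3)$ is the familiar observation that one profile jumps exactly where the reflected dual profile does not. That route to Wei's theorem goes back to Forney \cite{Forney}; see also \cite{Ran,SJ}.

For general $w$, the closest arguments we know are those of Ghorpade and Johnsen \cite[Section 3]{GJ} and of \cite[Lemma 2.3]{XKH}, both of which credit Ravagnani \cite{Rav}. Their inequalities amount to showing that (1) implies $\overline{I_l}\cap\overline{J_l}=\emptyset$, and \cite{GJ} also records that (1) implies $|I_l|+|J_l|=w$. Both papers then obtain the covering property from a separate count within each residue class.

Britz, Mammoliti and Shiromoto \cite{BMS} prove the duality for demi-polymatroids independently of \cite{GJ}. Zheng et al.\ \cite[Theorem 3.5]{ZXCKH} give an elementary analogue of the duality, which translates bounds on $\tau$ into bounds on $\varphi$, and they return to Wei-type duality in their Section 3.12. We have not compared our argument with the details of \cite{BMS} or of that section. In both settings, the dual object is defined so that (1) holds.
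\end{remark}

\begin{remark}
The simplification comes from two places.

First, complementarity of $\overline{I_l}$ and $\overline{J_l}$ gives disjointness and covering together, so the sizes of $\A_\gamma$ and $\B_\gamma$ are never needed. This removes the strict monotonicity $\varphi(r)<\varphi(r+w)$ of \cite[Proposition 2.1]{XKH} and the count of \cite[Lemma 2.4]{XKH}. It also replaces the chain of inequalities in \cite[Lemma 2.3]{XKH} by the splitting of one interval.

Second, \eqref{error} leads directly from (2) and from (4) back to (1). This removes the construction of a third Galois connection, the second run of the partition argument for it, the comparison of two monotone enumerations, and the separate step $(4)\Longrightarrow(3)$.

The later duality theorems of \cite{XKH} use Theorem \ref{main} only through its statement, so their derivations are unchanged.
\end{remark}

\end{document}
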